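\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}

\title{On the regularization of multiple collisions in the logarithmic $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask which collisions of the planar logarithmic $N$-body problem can be regularized by smoothing the potential. Some collisions of three or more bodies can, and the answer depends on the stability of the limiting central configuration as a relative equilibrium of point vortices. We give a sufficient condition and a necessary condition, valid for all masses and for total, partial and simultaneous collisions. They agree for nondegenerate clusters of at most four bodies. The three-body problem is settled completely: the smoothed flows converge for all time, through binary and triple collisions, unless the motion is rectilinear. The homothetic collapse of a regular $n$-gon is regularizable if and only if $n\le6$.
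\end{abstract}

\section{Introduction}

We consider $N$ point masses $m_1,\dots,m_N>0$ in the plane $\C$ which attract each other through the logarithmic potential, the Newtonian potential of two-dimensional space. Writing $q_{ij}=q_i-q_j$, we study the problems
\begin{equation*}
P(\eps):\qquad \ddot q_i=-\sum_{j\ne i}\frac{m_j\,q_{ij}}{|q_{ij}|^2+\eps^2},\qquad (q(t_0),\dot q(t_0))=\nu .
\end{equation*}
The true problem is $P(0)$. For $\eps>0$ the potential is smooth and there is a global solution $q_{\eps,\nu}$. A \emph{collision solution} is a solution $\bar q$ of $P(0)$ on $[t_0,0)$ which tends, as $t\to0$, to a configuration $q^*$ where some bodies coincide. Its \emph{clusters} are the maximal sets of at least two bodies with the same limit.

For the potential $1/r$, binary collisions can be removed by the classical methods of Levi-Civita and Sundman. Triple collisions in general cannot: orbits which pass near the same triple collision leave it in very different ways \cite{Mc}. De Giorgi \cite{DG} proposed to define the motion after a collision as a limit of smoothed motions. This leads to the following notion, studied for two bodies in \cite{BFG,CT}.

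\begin{definition}\label{def:reg}
A collision solution with initial datum $\bar\nu$ is \emph{strongly regularizable} if, for some $\delta>0$, the paths $q_{\eps,\nu}$ converge uniformly on $[t_0,\delta]$ as $(\eps,\nu)\to(0,\bar\nu)$.
\end{definition}

The limit is taken jointly in $\eps$ and $\nu$. It is therefore continuous in $\bar\nu$ on the set of data for which it exists on a given time interval, and this set contains the data without collisions on that interval. So the continuity of the extended flow, which is part of the definition in \cite{CT}, is automatic.

Bellettini, Fusco and Gronchi \cite{BFG} classified the possible limits for two bodies with potential $r^{-\alpha}$. For $0<\alpha<2$ the joint limit does not exist. Castelli and Terracini \cite{CT} proved that it does exist for the logarithmic one-centre problem, and that it is the \emph{transmission solution}, in which the particle goes straight through the centre. Saha and Stoica \cite{SS} obtained the block regularization of the same problem. For more bodies, Barutello, Ferrario and Terracini \cite{BFT} proved Sundman-type estimates near collisions, and Paparella and Portaluri \cite{PP} studied a subproblem with dihedral symmetry and its binary collisions. The proof in \cite{CT} rests on the integrability of the central problem. We know of no regularization result, positive or negative, for a collision of three or more bodies in the full logarithmic problem.

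To state our results, give $E=\C^N$ the scalar product $\langle a,b\rangle=\sum m_i\,\mathrm{Re}(a_i\overline{b_i})$. For a set $S$ of at least two bodies, let $E_S\subset E$ be the space of vectors supported in $S$ with $\sum m_ia_i=0$, and let $\pi_S$ be the orthogonal projection onto it. Put
\[
\Phi^S_\eps(q)=\frac12\sum_{i<j\in S}m_im_j\log(|q_{ij}|^2+\eps^2),\qquad G^S_\eps=\nabla\Phi^S_\eps,\qquad \kappa_S=\sum_{i<j\in S}m_im_j .
\]
We omit $\eps$ when it is $0$, and $S$ when it is clear from the context. Thus $P(\eps)$ reads $\ddot q=-G_\eps(q)$. A \emph{shape} of $S$ is a unit vector of $E_S$ in which the bodies of $S$ have distinct positions. The shapes form a manifold $\Sigma_S$, on which the gradient of $\Phi/\kappa$ is
\[
X(a)=G(a)/\kappa-a .
\]
We call its flow the \emph{shape flow}. Its rest points are the \emph{central configurations}. In a collision solution the normalized internal velocity of each cluster $S$ converges to a central configuration $s_S$, its \emph{limit shape} (Proposition \ref{prop:asym}).

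\begin{definition}
For a central configuration $s$, let $B_s=-DG(s)/\kappa$, a symmetric operator on $E_S$ with $B_ss=s$. Let $\mu(s)$ be its largest eigenvalue on $s^\perp$. We call $s$ \emph{stable} if $\mu(s)<1$, \emph{marginal} if $\mu(s)=1$, and \emph{unstable} if $\mu(s)>1$.
\end{definition}

By a theorem of Roberts \cite{Ro}, $s$ is stable in this sense exactly when it is a linearly stable relative equilibrium of point vortices with circulations $m_i$.

\begin{definition}
By induction on the number of bodies, a shape $a\in\Sigma_S$ is \emph{tame} if
\begin{itemize}
\item[\textbf{i.}] its forward orbit under the shape flow converges to a stable central configuration;
\item[\textbf{ii.}] for every $b$ in the closure of this orbit and every proper subset $S'\subset S$ with at least two bodies, the shape $\pi_{S'}b/|\pi_{S'}b|$ is tame.
\end{itemize}
\end{definition}

All shapes of two bodies are tame. The transmission solution of a total collision at the origin is $-\bar q(-t)$; for partial collisions see Definition \ref{def:trans}. Our main result is the following.

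\begin{theorem}\label{thm:main}
Let $\bar q$ be a collision solution, with arbitrary $N$ and arbitrary masses.
\begin{itemize}
\item[(a)] If every limit shape is tame, then $\bar q$ is strongly regularizable and the limit is the transmission solution.
\item[(b)] If some limit shape is unstable, then $\bar q$ is not strongly regularizable. The same holds for a homothetic total collision with marginal shape.
\item[(c)] In every case the transmission solution is the limit of $q_{\eps,\nu}$ along some family $(\eps,\nu)\to(0,\bar\nu)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:four}
Suppose that each cluster has at most four bodies and that no limit shape is marginal. Then the collision is strongly regularizable if and only if all limit shapes are stable. In particular, single and simultaneous binary collisions are strongly regularizable for every $N$.
\end{corollary}

\begin{corollary}\label{cor:poly}
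The homothetic collapse of a regular $n$-gon of equal masses is strongly regularizable if and only if $n\le6$.
\end{corollary}

For three bodies the result is global. Call a motion \emph{rectilinear} if, relative to the centre of mass, it takes place on a fixed line.

\begin{theorem}\label{thm:three}
Let $N=3$, with arbitrary masses. A triple collision is strongly regularizable if and only if it is not rectilinear. For every collision-free datum $\bar\nu$ which is not rectilinear, $q_{\eps,\nu}$ converges locally uniformly on $\R$ as $(\eps,\nu)\to(0,\bar\nu)$. The limit has a discrete set of collision times, continues each collision by transmission, and depends continuously on $\bar\nu$.
\end{theorem}

The threshold $\mu=1$ has a simple origin. If the cluster shrinks to size $e^{-\Lambda}$, the bodies reach speeds of order $\Lambda^{1/2}$, and as they fly past each other their velocities change by about $\Lambda^{-1/2}$. On the way out this change is multiplied by $\Lambda^{\mu/2}$. Part of the cluster may, however, shrink much further than the whole, and this is why tameness is defined recursively. Theorem \ref{thm:main} leaves two cases undecided: marginal limit shapes in general, and stable limit shapes of five or more bodies which are not tame.

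Section \ref{sec:prel} contains preliminary lemmas. In Section \ref{sec:set} we describe collision solutions and construct the transmission solution. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, where the main step is Proposition \ref{prop:pass}. Section \ref{sec:few} contains the proofs of the corollaries and of Theorem \ref{thm:three}.

\section{Preliminaries}\label{sec:prel}

We write $C$ and $c$ for positive constants which may change from line to line.

\subsection{The shape flow}

Fix $S$. The field $G$ is odd and homogeneous of degree $-1$, and $\langle G(q),q\rangle=\kappa$. In complex notation
\begin{equation}\label{eq:B}
(B_s\xi)_i=\frac1\kappa\sum_{j\neq i} m_j\,\overline{\xi_{ij}/s_{ij}^2}.
\end{equation}
Hence $B_s$ anticommutes with multiplication by $\ii$, and its spectrum is symmetric about $0$. On the tangent space $s^\perp$ we have $DX(s)=-(1+B_s)$. So a stable $s$ is a nondegenerate local maximum of $\Phi|_\Sigma$ modulo rotations, and the eigenvalues of $DX(s)$ lie in $(-2,0]$.

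We also write $G(q)=A(q)q$, where $(A(q)\xi)_i=\sum_{j\ne i}m_j|q_{ij}|^{-2}\xi_{ij}$. If $s$ is real, then $B_s=A(s)/\kappa$ on real vectors and $B_s=-A(s)/\kappa$ on imaginary vectors.

\begin{lemma}\label{lem:elem}
(i) If $a\in E_S$ is not collinear, its bodies are distinct, and $\xi\in E_S$ satisfies $\xi_{ij}\in\R a_{ij}$ for all $i,j\in S$, then $\xi\in\R a$.

(ii) If $s$ is a real central configuration, then $1$ is the smallest eigenvalue of $A(s)/\kappa$ on the real vectors of $E_S$, and it is simple. In particular, collinear central configurations of three or more bodies are unstable.
\end{lemma}

\begin{proof}
(i) On a nondegenerate triangle of $a$ the three ratios $\xi_{ij}/a_{ij}$ are equal. Subtracting a multiple of $a$ and a translation, we make $\xi$ vanish on this triangle. Every other $\xi_j$ is then parallel to two independent directions, so it vanishes too.

(ii) This is Conley's argument, see \cite{Pa}. Number the bodies so that $s_1<s_2<\cdots$, and use the coordinates $\xi_{j+1}-\xi_j$. The $(j,l)$ entry of $-A(s)$ is $\sum_{k>l}m_k(|s_{j+1,k}|^{-2}-|s_{jk}|^{-2})$ if $l>j$, and $\sum_{k\le l}m_k(|s_{jk}|^{-2}-|s_{j+1,k}|^{-2})$ if $l<j$. These entries are positive, and the eigenvector $s$ has positive coordinates. The Perron--Frobenius theorem gives the claim.
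\end{proof}

The next lemma is a standard use of the \L ojasiewicz inequality, compare \cite{HT,MM}. It applies to all forward orbits of the shape flow, because the sets $\{\Phi\ge \mathrm{const}\}$ are compact in $\Sigma$.

\begin{lemma}\label{lem:loj}
If $u(\ell)$, $\ell\ge\ell_0$, stays in a compact subset of $\Sigma$ and $|u'-X(u)|\le Ce^{-2\ell}$, then $u$ converges to a central configuration.
\end{lemma}

\begin{proof}
For large $C_1$, the function $H=C_1e^{-4\ell}-\Phi(u)/\kappa$ satisfies $H'\le-\frac12(|X(u)|^2+e^{-4\ell})$. So it decreases to a limit $H_\infty$. Since $\Phi$ is analytic, there is $\vartheta\in[\frac12,1)$ with $|\Phi(u)/\kappa+H_\infty|^\vartheta\le C|X(u)|$ for large $\ell$. Hence $(H-H_\infty)^\vartheta\le C(|X(u)|+e^{-2\ell})$, and $-((H-H_\infty)^{1-\vartheta})'\ge c(|X(u)|+e^{-2\ell})$. Thus $|X(u)|$ and $|u'|$ are integrable.
\end{proof}

\begin{lemma}\label{lem:tame}
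The tame shapes form an open set. For each compact set $\K$ of tame shapes there are a compact set $\K'$ of tame shapes and constants $\gamma>0$, $\lambda\in(1,2)$, $C$ such that:
\begin{itemize}
\item[(i)] every curve $u$ in $\Sigma$ which starts in $\K$ and has $\int|u'-X(u)|\le\gamma$ stays in the interior of $\K'$ and satisfies $\int|X(u)|^2\le C$;
\item[(ii)] if $a\in\K'$, $b\in\Sigma$ and $|a-b|\le\gamma$, then
\[
\langle X(a)-X(b),a-b\rangle\ge-(\lambda+C|X(a)|^2)\,|a-b|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By induction, the set $O$ of shapes whose proper restrictions are all tame is open. It is invariant under rotations. Let $a$ be tame, with limit $s$. For small $\beta>0$, the component $U_\beta$ of $\{\Phi\ge\Phi(s)-\beta\}$ containing $s$ is compact, forward invariant and contained in $O$, and its only rest points are the rotations of $s$. So all its points are tame. The orbit of $a$ lies in $O$ and enters the interior of $U_{\beta/3}$ in finite time. This proves openness.

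A curve which starts near $a$ and has $\int|u'-X(u)|$ small follows the orbit of $a$ into $U_{\beta/3}$. Afterwards it cannot leave $U_{\beta/2}$, because
\[
\Phi(u)'/\kappa\ge|X(u)|^2-C|u'-X(u)| .
\]
The same inequality bounds $\int|X(u)|^2$. A finite cover of $\K$ gives (i).

The zeros of $X$ in $\K'$ are stable, and short chords of $\Sigma$ are nearly tangent. So (ii) holds, with some $\lambda<2$ and without the last term, when $a$ is near a zero. Elsewhere $|X(a)|$ is bounded below and (ii) follows from the Lipschitz continuity of $X$.
\end{proof}

\subsection{Nearly radial motions}

The internal motion of a set $S$ of bodies solves an equation of the form
\begin{equation}\label{eq:forced}
\ddot q=-G_\eps(q)+f(t),\qquad q(t)\in E_S,
\end{equation}
where $f$ is the force due to the other bodies. We regard $f$ as a given bounded measurable function. The equation keeps its form under the reflection $q(t)\mapsto-q(-t)$. It also does so when $t,q,\eps$ are divided by a common factor and $f$ is multiplied by it; this scaling does not change velocities. We put
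\[
r=|q|,\quad w=|\dot q|,\quad x=\frac qr,\quad u=\frac{\dot q}w,\quad \ell=\log w,\quad e^\pm=|x\mp u|+\frac\eps r,\quad h=\frac{w^2}2+\Phi_\eps(q).
\]
Then $\dot h=\langle f,\dot q\rangle$. The motion is nearly radial and outgoing when $e^+$ is small, and nearly radial and incoming when $e^-$ is small. The reflection exchanges $e^+$ and $e^-$ and preserves $r$, $w$ and $u$. So the next lemma also applies to incoming arcs, read backwards in time.

\begin{lemma}\label{lem:radial}
For each compact $\mathcal C\subset\Sigma$ there are $\theta_0,W_0,C$ with the following property. Consider an arc of \eqref{eq:forced} on which $u\in\mathcal C$, $w\ge W_0$, $e^+\le\theta_0$ and $r|f|\le w^{-2}$. Let $w_*,e_*$ be the initial values of $w,e^+$, and let $d\sigma=w\,dt/r$. Then $\dot r\ge w/2$, $w$ is strictly decreasing, and
\begin{gather}
\Big|\frac{de^+}{d\sigma}\Big|\le2e^++Cw^{-2},\qquad e^+\le e_*+Cw^{-2},\label{eq:e}\\
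\Big|\frac{du}{d\ell}-X(u)\Big|\le C\Big(\exp\frac{w^2-w_*^2}{8\kappa}+w^{-2}\Big).\label{eq:err}
\end{gather}
Moreover, for $0\le\lambda<2$ and every speed $w_0$ attained on the arc,
\begin{equation}\label{eq:weighted}
\int_{\log w_0}^{\log w_*}\Big|\frac{du}{d\ell}-X(u)\Big|\Big(\frac w{w_0}\Big)^\lambda d\ell\le C_\lambda w_0^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=x-u$, and let a prime denote $d/d\sigma$. Then $(\log r)'=1-|y|^2/2$ and $x'=-y+\frac12|y|^2x$. Since $rG_\eps(q)=G_{\eps/r}(x)=G(u)+O(e^+)$, we also have
\[
ww'=-\kappa+O(e^++w^{-2}),\qquad u'=-\kappa w^{-2}\big(X(u)+O(e^++w^{-2})\big).
\]
Hence $\kappa\le-(w^2)'\le4\kappa$ and $du/d\ell=X(u)+O(e^++w^{-2})$. We also get $-2e^+-Cw^{-2}\le(e^+)'\le-e^+/2+Cw^{-2}$. As $w^{-2}$ increases, $e^+\le e_*\exp(-\sigma/2)+Cw^{-2}$, where $\sigma$ is measured from the start of the arc and is at least $(w_*^2-w^2)/4\kappa$. This proves \eqref{eq:e} and \eqref{eq:err}. For \eqref{eq:weighted}, use $(w/w_0)^\lambda d\ell\le w_0^{-2}\,w\,dw$ in the exponential term and integrate the other term directly.
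\end{proof}

\subsection{Two linear estimates}

Given $\rho\ge0$, write $[t]=\max(|t|,\rho)$. We shall use the formula
\begin{equation}\label{eq:green}
\xi(t)=\xi(0)+t\dot\xi(T)-\int_0^T\min(t,t')\,\ddot\xi(t')\,dt',\qquad 0\le t\le T,
\end{equation}
together with $\int_0^\infty\min(t,t')\,t'^{-3/2}dt'=4t^{1/2}$, and their analogues for negative times.

\begin{lemma}\label{lem:slow}
Let $T>\rho$, and suppose $|\ddot\xi|\le\theta|\xi|/[t]^2$ on $(0,T]$ with $\theta\le1/8$. If $\rho=0$, assume $\xi=O(t^{1/2})$. Then
\[
\big|\xi(T)/T-\dot\xi(T)\big|\le4\theta|\dot\xi(T)|+2|\xi(0)|(\rho T)^{-1/2},
\]
where the last term is absent if $\xi(0)=0$.
\end{lemma}

\begin{proof}
Let $\|\xi\|=\sup|\xi|/[t]^{1/2}$. By \eqref{eq:green}, $\|\xi\|\le|\xi(0)|\rho^{-1/2}+T^{1/2}|\dot\xi(T)|+\frac12\|\xi\|$. For $t=T$ the integral in \eqref{eq:green} is at most $2\theta\|\xi\|T^{1/2}$. Combine the two estimates.
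\end{proof}

\begin{lemma}\label{lem:cone}
Let $H$ be a symmetric operator with largest eigenvalue $\mu$, let $\Pi$ be the projection onto the corresponding eigenspace, and let $\mu'<\mu$. For each small $\gamma>0$ there is $\eta>0$ with the following property. If $|p'-Hp|\le\eta|p|$, and $p$ starts at a nonzero point of the cone $|p-\Pi p|\le\gamma|p|$, then $p$ stays in this cone and $(\log|p|)'\ge\mu'$.
\end{lemma}

\begin{proof}
Because of the spectral gap below $\mu$, the ratio $|p-\Pi p|/|\Pi p|$ decreases on the boundary of the cone when $\eta$ is small. Inside the cone $(\log|p|)'\ge\mu-C\gamma^2-\eta$.
\end{proof}

\section{Setting}\label{sec:set}

From now on $\bar q$ is a collision solution and $L=L(t)=\log(1/|t|)$. The rate of collapse in the next proposition is the one found in \cite{BFT}. We give a full proof, since we also need the convergence of the shape.

\begin{proposition}\label{prop:asym}
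For each cluster $S$ the internal energy $h_S$ has a finite limit, and there is a central configuration $s_S\in\Sigma_S$ such that, with $a_0=\sum_S\sqrt{2\kappa_S}\,s_S$,
\begin{equation}\label{eq:asym}
\bar q(t)=q^*+tL^{1/2}(a_0+o(1)),\qquad \dot{\bar q}(t)=L^{1/2}(a_0+o(1))\qquad(t\to0^-).
\end{equation}
\end{proposition}

\begin{proof}
The centres of mass of the clusters and the remaining bodies have bounded accelerations. So it suffices to consider $q=\pi_S\bar q$, which solves \eqref{eq:forced} with $\eps=0$ and bounded $f$.

\emph{Step 1: $x$ stays in a compact subset of $\Sigma$.} We have
\begin{equation}\label{eq:LJ}
\dot h=\langle f,\dot q\rangle,\qquad \tfrac12(r^2)^{\cdot\cdot}=w^2-\kappa+\langle q,f\rangle .
\end{equation}
So $(r^2)^\cdot+Ct$ is increasing. Its limit is at most $0$, because $r^2\ge0$ tends to zero. Hence $\int w^2dt<\infty$ and $h$ converges. As $\Phi(q)\le\kappa\log r+C$, we get $w\to\infty$. Thus $r^2$ is strictly convex near $t=0$, and there $r>0$ and $\dot r<0$. Take $\sigma=-\log r$ as the independent variable, and put
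\[
J=\tfrac12\dot r^2+\kappa\log r,\qquad T=\tfrac12(w^2-\dot r^2)=h-J-\Phi(x)\ge0 .
\]
By \eqref{eq:LJ}, $dJ/d\sigma=-2T+O(r)$. Since $T\ge-J-C$, a large value of $-J$ would force $-J$ to grow exponentially in $\sigma$. This contradicts $-J\le\kappa\sigma$. So $J$ is bounded below, $J$ converges, and $\int T\,d\sigma<\infty$.

While $T\le1$, the point $x$ lies in a fixed compact subset of $\Sigma$, and $|dx/d\sigma|=\sqrt{2T}/|\dot r|\to0$. Therefore $T=h-J-\Phi(x)$ varies by $o(1)$ on $\sigma$-intervals of length at most $1$ where $T\le1$. As $T$ is integrable, $T\to0$, and the claim follows.

\emph{Step 2.} We now know that $w^2=2\kappa\log(1/r)+O(1)$ and $e^-\to0$. Apply Lemma \ref{lem:radial} backwards from times tending to $0$, so that $w_*\to\infty$. It gives $du/d\ell=X(u)+O(e^{-2\ell})$. By Lemma \ref{lem:loj}, $u$ converges to a central configuration $s_S$. Finally, integrating $\dot r\sim-\sqrt{2\kappa\log(1/r)}$ gives $r\sim|t|\sqrt{2\kappa L}$.
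\end{proof}

By \eqref{eq:asym}, the forces inside the clusters are $O(|t|^{-1}L^{-1/2})$ and their derivatives with respect to $q$ are $O(t^{-2}L^{-1})$. The other forces are smooth near $q^*$.

\begin{proposition}\label{prop:trans}
For small $\delta$ there is a unique solution $q^0$ of $P(0)$ on $(0,\delta]$ with
\begin{equation}\label{eq:trans}
q^0(t)=2q^*-\bar q(-t)+O(t^2).
\end{equation}
It satisfies $\dot q^0(t)=\dot{\bar q}(-t)+O(t)$. The total energy and the internal energies of the clusters have the same limits on both sides of $t=0$.
\end{proposition}

\begin{proof}
The forces inside the clusters are odd, so $R(t)=2q^*-\bar q(-t)$ satisfies $\ddot R=-G(R)+O(1)$. A function $\xi=O(t^2)$ gives a solution $R+\xi$ exactly when
\[
\xi(t)=-\int_0^t(t-t')\big(G(R+\xi)+\ddot R\big)\,dt' .
\]
On any given ball of the norm $\sup|\xi|/t^2$, the right side has Lipschitz constant $O(1/L(\delta))$ for small $\delta$. The contraction principle gives existence and uniqueness. Since $\ddot\xi$ is bounded, $\dot\xi=O(t)$, and the statement on the energies follows.
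\end{proof}

\begin{definition}\label{def:trans}
The \emph{transmission solution} is the path equal to $\bar q$ for $t<0$, to $q^*$ for $t=0$, and to $q^0$ for $t>0$. We denote the whole path by $q^0$.
\end{definition}

It satisfies \eqref{eq:asym} on both sides of $t=0$. Let $B$ be the operator on $E$ which equals $B_{s_S}$ on $E_S$ for each cluster $S$ and vanishes on the orthogonal complement of these spaces. Suppose that two solutions of $P(\eps)$ both have the form $q^*+tL^{1/2}(a_0+O(\eta))$, with $\eta$ small and $\eps\le\eta|t|L^{1/2}$. By homogeneity their difference $\xi$ satisfies $2t^2L\,\ddot\xi=(B+O(\eta+t^2L))\xi$. Whenever we use this equation we put $p=\dot\xi$ and take $\ell=\frac12\log L$, which increases towards the collision. It then reads
\begin{equation}\label{eq:lin}
\frac{dp}{d\ell}=-\big(B+O(\eta+t^2L)\big)\frac\xi t .
\end{equation}
Lemma \ref{lem:slow}, with $\theta=C/L$, will allow us to replace $\xi/t$ by $p$.

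\section{Proof of the main theorem}\label{sec:main}

\subsection{The passage of a cluster through a near-collision}

The following estimate is uniform in $\eps$, and it holds however close the bodies come to each other.

\begin{proposition}\label{prop:pass}
Let $\K\subset\Sigma_S$ be a compact set of tame shapes. There are $V_0$ and $C$ with the following property. Let $q$ solve \eqref{eq:forced} on $[-\tau,\tau]$, put $v_0=\dot q(-\tau)$ and $V=|v_0|$, and assume
\begin{equation}\label{eq:hyp}
V\ge V_0,\quad v_0/V\in\K,\quad |q(-\tau)+\tau v_0|\le\tau,\quad 0<\eps\le\tau,\quad \tau|f|\le V^{-4}.
\end{equation}
Then
\begin{equation}\label{eq:pass}
|\dot q(\tau)-v_0|+\frac1\tau\int_{-\tau}^\tau|\dot q-v_0|\,dt\le C\,\frac{\log V}V .
\end{equation}
\end{proposition}

\begin{remark}\label{rem:boot}
In applications the bound on $f$ is known only as long as the other bodies stay away. We then replace $f$ by $0$ after the first time at which they come too close, and apply the proposition to the solution of the modified equation. Up to that time, \eqref{eq:pass} shows that the bodies of $S$ move by at most $C\tau V$ relative to their centre of mass. In each application this is too little for that time to occur.
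\end{remark}

The proof is by induction on the number of bodies. We first treat the short interval in which the cluster has its smallest size. For two bodies the inductive hypothesis in the next lemma is empty.

\begin{lemma}\label{lem:cross}
Assume Proposition \ref{prop:pass} for the proper subsets of $S$. Let $\K'\subset\Sigma_S$ be a compact set of tame shapes, and fix a small $\theta>0$. Let $q$ solve \eqref{eq:forced} on $[0,2]$ with $\eps>0$ and
\[
r(0)=w(0)=W,\qquad u(0)\in\K',\qquad e^-(0)=\theta,\qquad |f|\le1/W .
\]
If $W$ is large, then $v=\dot q(0)$ satisfies $|\dot q(2)-v|+\int_0^2|\dot q-v|\,dt\le C\log W/W$.
\end{lemma}

\begin{proof}
All relative velocities satisfy $|v_{ij}|\ge cW$. Let $y_{ij}(t)$ be the component of $q_{ij}(t)$ in the direction of $v_{ij}$, and let $d(t)=\min|q_{ij}(t)|+\eps$. Let $P$ be the number of pairs in $S$, and put $k_n=n(6P+8)$. We construct times $0=t_0'<t_1'<\dots<2$ such that, with $C_n$ independent of $W$:
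\begin{itemize}
\item $d(t_n')\ge W^{-k_n}$, and $y_{ij}(t_n')\ge W^{-k_n}$ for at least $n$ pairs;
\item $|\dot q(t_n')-v|+\int_0^{t_n'}|\dot q-v|\,dt\le C_n\log W/W$.
\end{itemize}
This holds for $n=0$. Given $t_n'$, let $t'$ be the first later time at which $d=D:=W^{-k_{n+1}}$, or $t'=2$ if there is none.

\emph{Free flight.} On $[t_n',t']$ the force between $i$ and $j$ is at most $C/\max(|y_{ij}|,D)$. As long as $|\dot q-v|\le1$, we have $\dot y_{ij}\ge cW$ and $|y_{ij}|\le CW$. Integrating with respect to $y_{ij}$, we obtain
\begin{equation}\label{eq:free}
|\dot q-v|\le C\log W/W\qquad\text{on }[t_n',t'].
\end{equation}
If $t'=2$ the lemma is proved, so suppose $t'<2$. Then $\eps\le D$, and $q(t')=q(0)+t'v+o(1)$ as $W\to\infty$. This has two consequences. First, $t'\le3/2$, because $q(0)+tv=W((t-1)u(0)+O(\theta))$ has mutual distances at least $cW$ for $t\ge3/2$. Second, $|q(t')|+\eps\ge\theta W/2-1$, because the line $q(0)+\R v$ has distance at least $W|x(0)+u(0)|/2$ from the origin.

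\emph{Close encounters.} Among the $P+1$ integers $k=k_n+6j$, $1\le j\le P+1$, choose one such that no mutual distance at time $t'$ lies in $[W^{-k-1},W^{-k+5})$. The relation $|q_{ij}(t')|<W^{-k-1}$ is then an equivalence relation, and we call its classes groups. Some group has at least two bodies, since $D<W^{-k-1}$. By the second consequence above, no group is the whole of $S$.

Put $\tau=W^{-k}$ and $t_{n+1}'=t'+\tau$. Since $|\dot d|\le CW$ on $[t_n',t']$, we have $t'-\tau>t_n'$. Let $S'$ be a group with at least two bodies. We check \eqref{eq:hyp} for $\pi_{S'}q$ on $[t'-\tau,t'+\tau]$.

By \eqref{eq:free}, its initial velocity is $\pi_{S'}v+o(1)$. This has length comparable to $W$. Its direction lies in a fixed compact set of tame shapes, by condition \textbf{ii} in the definition of tameness and by Lemma \ref{lem:tame}. Again by \eqref{eq:free},
\[
|\pi_{S'}(q+\tau\dot q)(t'-\tau)|\le|\pi_{S'}q(t')|+C\tau\log W/W\le\tau .
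\]
Also $\eps\le D\le\tau$. While different groups stay at distance at least $W^{-k+5}/2$, the external force on each group is at most $CW^{-5}/\tau$. The bodies move by at most $CW^{-k+1}$ during the interval, so Remark \ref{rem:boot} applies.

Thus \eqref{eq:pass} holds for each such group, while the velocities of the centres of mass of all groups change by $O(W^{-5})$. This gives the second property at $t_{n+1}'$. It also gives
\[
q_{ij}(t'\pm\tau)=q_{ij}(t')\pm\tau v_{ij}+O(\tau)
\]
for all pairs. Hence each $y_{ij}$ is larger at $t_{n+1}'$ than at $t_n'$, and $y_{ij}(t_{n+1}')\ge\tau$ for pairs in the same group. Such pairs are not among the $n$ pairs already counted, since for those $y_{ij}(t')\ge W^{-k_n}$. Pairs in different groups remain at distance at least $\tau$. This gives the first property.

The first property forces $n\le P$, so the construction ends with $t'=2$.
\end{proof}

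\begin{proof}[Proof of Proposition \ref{prop:pass}]
Rescale so that $\tau=1$, and extend $f$ by zero. Take $\K',\gamma,\lambda$ from Lemma \ref{lem:tame}. Decreasing $\gamma$, we may assume that the closed $\gamma$-neighbourhood $\mathcal C$ of $\K'$ in $\Sigma$ is compact. Fix $\theta\le\theta_0/10$ small enough for Lemma \ref{lem:cross}, where $\theta_0$ comes from Lemma \ref{lem:radial}. Below, $o(1)$ refers to $V\to\infty$.

\emph{The incoming arc.} At $t=-1$ we have $r=V+O(1)$ and $e^-\le C/V$. Let $[-1,t_1]$ be the maximal interval on which $e^-\le\theta$, $u\in\K'$ and $w\ge V/2$. There $\dot r\le-w/2$, so $t_1$ is finite (because $\eps>0$) and $\int w\,dt\le CV$. Thus $h$ changes by $O(V^{-3})$. As $\Phi_\eps(q)=\kappa\log r+O(1)$, we get
\begin{equation}\label{eq:energy}
w^2=V^2+2\kappa\log(V/r)+O(1).
\end{equation}
In particular $w^2\ge V^2-C$ and $r\le CV\exp((V^2-w^2)/2\kappa)\le CV^3/w^2$. So $r|f|\le w^{-2}$, and Lemma \ref{lem:radial} applies.

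Denote the shape $u$ along this arc, as a function of $\ell$, by $u^-(\ell)$. By \eqref{eq:weighted} with $\lambda=0$ and by Lemma \ref{lem:tame}(i), it stays in the interior of $\K'$ and $\int|X(u^-)|^2d\ell\le C$. Hence the arc ends with $e^-(t_1)=\theta$. We mark values at $t_1$ with the index $1$.

By \eqref{eq:e}, the growth of $e^-$ from $C/V$ to $\theta$ takes a $\sigma$-time at least $c\log V$. Thus $r_1=o(V)$. Since $du^-/d\ell$ is bounded, \eqref{eq:energy} gives
\begin{equation}\label{eq:dev}
|\dot q-v_0|\le C|w-V|\le C\,\frac{1+|\log(V/r)|}V .
\end{equation}
Using $dt\le C|dr|/V$, we find $\int_{-1}^{t_1}|\dot q-v_0|\,dt\le C/V$. Therefore $q(t_1)=t_1v_0+O(1)$, and $t_1=o(1)$.

\emph{The crossing.} Put $\tau_1=r_1/w_1=o(1)$ and $t_2=t_1+2\tau_1$, and mark values at $t_2$ with the index $2$. With $\tau_1$ as the unit of time and length, Lemma \ref{lem:cross} applies on $[t_1,t_2]$ with $W=w_1$. It gives
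\begin{equation}\label{eq:kick}
|\ell_2-\ell_1|+|u_2-u_1|\le C\,\frac{\log w_1}{w_1^2},\qquad q(t_2)=r_1\big(x_1+2u_1+o(1)\big).
\end{equation}
Hence $e^+(t_2)\le5\theta$. By the same lemma and \eqref{eq:dev}, $\int_{t_1}^{t_2}|\dot q-v_0|\,dt\le C\log V/V$.

\emph{The outgoing arc.} Extend $u^-$ by constants outside $[\log V,\ell_1]$. Let $[t_2,t_3]$ be the maximal subinterval of $[t_2,1]$ on which
\[
e^+\le10\theta,\qquad |u-u^-(\ell)|\le\gamma,\qquad w\ge V/2,\qquad r\le10V .
\]
As before, \eqref{eq:energy} holds there, $w^2\ge V^2-C$, and Lemma \ref{lem:radial} applies. By \eqref{eq:e}, $e^+\le6\theta$. Since $w\le2V$ whenever $r\ge V$, we have $r\le5V$.

Let $u^+(\ell)$ be the shape along this arc, and let $\Delta=|u^+-u^-|$. Put $\beta^\pm=|du^\pm/d\ell-X(u^\pm)|$. By Lemma \ref{lem:tame}(ii),
\[
-\frac{d\Delta}{d\ell}\le\big(\lambda+C|X(u^-)|^2\big)\Delta+\beta^++\beta^- .
\]
Since $\int|X(u^-)|^2d\ell\le C$, Gronwall's lemma gives
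\[
\Delta(\ell)\le Ce^{\lambda(\ell_2-\ell)}\Delta(\ell_2)+C\int_\ell^{\ell_2}(\beta^++\beta^-)\,e^{\lambda(\ell'-\ell)}d\ell' .
\]
We estimate $\Delta(\ell_2)$ by \eqref{eq:kick} and the integral by \eqref{eq:weighted}. The constant extensions of $u^-$ contribute a bounded $\beta^-$ on intervals of length $O(\log w_1/w_1^2)$ above $\ell_1$ and $O(V^{-2})$ below $\log V$. As $\lambda<2$, the function $z^{\lambda-2}\log z$ decreases for large $z$, and we obtain
\[
\Delta\le C\Big(\frac{w_1}w\Big)^\lambda\frac{\log w_1}{w_1^2}+\frac C{w^2}\le C\,\frac{\log w}{w^2}.
\]
So none of the four conditions becomes an equality, and $t_3=1$. Moreover \eqref{eq:dev} holds on $[t_2,1]$ with the additional term $w\Delta\le C\log V/V$ in its upper bounds. Integrating as before gives the integral estimate in \eqref{eq:pass}. Finally $V/4\le r(1)\le5V$, because $\dot r\ge V/3$ and $t_2=o(1)$. This gives the estimate at $t=1$.
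\end{proof}

\subsection{The existence of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
For each cluster take a compact tame neighbourhood $\K$ of $s_S$. By \eqref{eq:asym} and the bound on the forces,
\begin{equation}\label{eq:tangent}
\bar q(-\tau)+\tau\dot{\bar q}(-\tau)=q^*+O(\tau L^{-1/2}),\qquad L=L(\tau).
\end{equation}
Fix a small $\delta$. For each $\tau\in(0,\delta]$, and $(\eps,\nu)$ close enough to $(0,\bar\nu)$ depending on $\tau$, the path $\pi_Sq_{\eps,\nu}$ then satisfies \eqref{eq:hyp} with $V$ comparable to $L^{1/2}$. Indeed $f$ is bounded while the clusters stay apart, and Remark \ref{rem:boot} applies. Put $\omega=L^{-1/2}\log L$. For $q=q_{\eps,\nu}$ we obtain
\begin{equation}\label{eq:window}
|\dot q(\tau)-\dot q(-\tau)|+\frac1\tau\int_{-\tau}^\tau|\dot q-\dot q(-\tau)|\,dt\le C\omega,\qquad |h_S(\tau)-h_S(-\tau)|\le C\tau L^{1/2}.
\end{equation}

Take any sequence $(\eps_n,\nu_n)\to(0,\bar\nu)$. By \eqref{eq:window} with $\tau=\delta$, the states at time $\delta$ converge, along a subsequence, to a collision-free state. Let $q^+$ be the solution of $P(0)$ through that state. On its interval of existence in $(0,\delta]$ it is the $C^1_{\rm loc}$ limit of the subsequence. By \eqref{eq:window}, \eqref{eq:tangent} and Proposition \ref{prop:trans}, the difference $\xi=q^+-q^0$ and $p=\dot\xi$ satisfy there
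\begin{equation}\label{eq:close}
|\xi|/t+|p|\le C\omega,\qquad h_S(q^+)-h_S(q^0)=O(tL^{1/2}).
\end{equation}
The first bound keeps $q^+$ away from collisions, so $q^+$ exists on all of $(0,\delta]$.

Suppose that $\xi\not\equiv0$. By Lemma \ref{lem:slow}, $\xi/t=p+O(|p|/L)$. So $p$ never vanishes, and \eqref{eq:lin} becomes $dp/d\ell=-(B+o(1))p$ as $t\to0$. In particular $|p|\ge cL^{-C}$, so that $t=o(|p|)$. Expanding the energies,
\begin{align*}
h_S(q^+)-h_S(q^0)&=\tfrac12\langle\pi_S(\dot q^++\dot q^0),p\rangle+O\big(|\xi|/(tL^{1/2})\big)\\
&=\sqrt{2\kappa_SL}\,\big(\langle s_S,p\rangle+o(|p|)\big).
\end{align*}
By \eqref{eq:close}, $\langle s_S,p\rangle=o(|p|)$ for every cluster. Tame central configurations are stable, so the eigenvalues of $B$ on the orthogonal complement of the vectors $s_S$ are smaller than some $\mu'<1$. Hence $d\log|p|/d\ell\ge-\mu'$ for small $t$, that is, $|p|\ge cL^{-\mu'/2}$. This contradicts $|p|\le CL^{-1/2}\log L$.

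Thus $q^+=q^0$ for every such subsequence, and $q_{\eps,\nu}\to q^0$ locally uniformly away from $t=0$. By \eqref{eq:window}, $|q_{\eps,\nu}-q^*|\le C\tau L(\tau)^{1/2}$ on $[-\tau,\tau]$ for $(\eps,\nu)$ near $(0,\bar\nu)$. So the convergence is uniform.
\end{proof}

\subsection{The failure of the limit}

We now prove parts (b) and (c). We build a smoothed solution which passes exactly through $q^*$, and then move it slightly off centre. It suffices to work on $[-\delta,\delta]$ for arbitrarily small $\delta$, with data at time $-\delta$ tending to those of $\bar q$.

Fix a small $\eta>0$, then a small $\delta$ depending on $\eta$, and let $\rho\to0$. Put
\[
\Lambda=\log(1/\rho),\qquad \eps=\rho\Lambda^{1/2},\qquad t_1=\rho\Lambda^4,\qquad g(t)=[t]\,L([t])^{1/2},
\]
where $[t]=\max(|t|,\rho)$. Note that $g(0)=\eps$ and $[t]L([t])\ge\rho\Lambda$. The \emph{tube} is the set $|q-q^0(t)|\le\eta g(t)$, $|t|\le\delta$. In the tube $|DG_\eps|\le C/g^2$. For two solutions in the tube, \eqref{eq:lin} holds on $t_1\le|t|\le\delta$ with error $O(\eta)$.

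Let $F(t,q)$ be the value of $G_\eps$ at the point of the ball $|\cdot-q^0(t)|\le\eta g(t)$ nearest to $q$. Then
\begin{equation}\label{eq:lip}
|F(t,q)-F(t,q')|\le\frac C{g(t)^2}\,|q-q'|\le\frac{|q-q'|}{8[t]^2}.
\end{equation}
A solution of $\ddot q=-F(t,q)$ which stays in the tube solves $P(\eps)$.

\medskip\noindent\emph{Step 1: a boundary value problem.}
For $z,b\in E$ there is a unique solution $Q_{z,b}$ of $\ddot q=-F(t,q)$ on $[-\delta,\delta]$ with
\[
Q_{z,b}(0)=q^*+\eps b,\qquad \dot Q_{z,b}(-\delta)=\dot{\bar q}(-\delta)+z .
\]
Indeed, by \eqref{eq:green}, $\xi=Q_{z,b}-\bar q$ has to satisfy on $[-\delta,0]$
\[
\xi(t)=\eps b+tz+\int_{-\delta}^0\min(|t|,|t'|)\big(F(t',\bar q+\xi)-G(\bar q)\big)\,dt' .
\]
By \eqref{eq:lip}, the right side is a contraction with constant $1/2$ for the norm $\sup|\xi|/[t]^{1/2}$. The solution depends continuously on $(z,b)$, and we continue it to $[0,\delta]$.

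The term $|G_\eps(\bar q)-G(\bar q)|$ is at most $C/|t|$ for $|t|\le\rho$. For $|t|\ge\rho$ it is at most $C\eps^2/g^3\le C\rho^2|t|^{-3}(1+\log(|t|/\rho))$. Using $\min(|t|,|t'|)\le|tt'|^{1/2}$, we obtain on $[-\delta,0]$
\begin{gather}
|Q_{0,0}-\bar q|\le C(\rho[t])^{1/2}\le C\Lambda^{-1/2}g,\label{eq:Q0}\\
|Q_{z,b}-Q_{z,0}|\le2\eps|b|([t]/\rho)^{1/2}\le2|b|\,g .\label{eq:Qb}
\end{gather}
Likewise, the data of $Q_{z,b}$ at time $-\delta$ tend to those of $\bar q$ when $\rho\to0$, $z\to0$ and $b$ stays bounded.

\medskip\noindent\emph{Step 2: reflection, and proof of (c).}
Let $Q=Q_{z,0}$, and suppose $|Q-\bar q|\le\eta g/2$ on $[-\delta,0]$. The path $R(t)=2q^*-Q(-t)$, $t\ge0$, lies in the tube and satisfies $\ddot R=-F(t,R)+O(1)$. It has the same data as $Q$ at $t=0$. So $\sup|Q-R|/t^2$ is finite, and by \eqref{eq:lip} it is bounded by a constant independent of $\rho$. That is,
\begin{equation}\label{eq:refl}
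|Q(t)+Q(-t)-2q^*|\le Ct^2 .
\end{equation}
In particular $|Q-q^0|\le2\eta g/3$ on $[-\delta,\delta]$, and $Q$ solves $P(\eps)$.

By \eqref{eq:Q0} this applies to $Q_{0,0}$. As $\rho\to0$, every limit point of $Q_{0,0}$ on $(0,\delta]$ solves $P(0)$ and satisfies \eqref{eq:trans}, so it equals $q^0$. By \eqref{eq:Q0} and \eqref{eq:refl} the convergence is uniform. This proves (c).

\medskip\noindent\emph{Step 3: making the cluster non-collinear.}
Suppose that some limit shape is unstable. The extreme eigenvalues of $B$ are then $\pm\mu$ with $\mu>1$. Fix $\mu'\in(1,\mu)$ and a small $\gamma$. We may assume that $\eta$ was chosen much smaller than $\gamma$, so that Lemma \ref{lem:cone} applies to $H=\pm B$ with errors $O(\eta)$.

Let $\zeta_-$ be a unit eigenvector of $B$ for $-\mu$. For $\alpha\ge0$ put $\xi=Q_{\alpha\zeta_-,0}-Q_{0,0}$ and $m(\alpha)=\sup_{[-\delta,0]}|\xi|/g$. Suppose that $\alpha>0$ and $m(\alpha)\le\eta/3$, so that both solutions lie in the tube. As $\xi(0)=0$, Lemma \ref{lem:slow} (with $\rho=0$ there) gives $\xi/t=p+O(|p|/L([t]))$. Hence $dp/d\ell=-(B+O(\eta))p$ on $[-\delta,-t_1]$.

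By Lemma \ref{lem:cone}, on this interval $p$ stays in the $\gamma$-cone around the eigenspace of $-\mu$, and $|p|L^{-\mu'/2}$ increases with $t$. On $[-t_1,0]$ we have $|\dot p|\le C|p|/([t]\Lambda)$, so $p=p(0)+o(|p(0)|)$. It follows that
\[
\tfrac12m(\alpha)\le|p(0)|\Lambda^{-1/2}\le2m(\alpha),\qquad |p(0)|\ge\tfrac12\alpha\big(\Lambda/L(\delta)\big)^{\mu'/2}.
\]
The function $m$ is continuous, $m(0)=0$ and $\mu'>1$. So there is $\alpha=\alpha(\rho)\to0$ with $m(\alpha)=\eta/3$. Put $z=\alpha\zeta_-$ and $Q=Q_{z,0}$. Along a subsequence, $p(0)\Lambda^{-1/2}$ converges to a vector $a_1$ in the cone, with $\eta/6\le|a_1|\le\eta$. Put $a=a_0+a_1$. By \eqref{eq:asym}, \eqref{eq:Q0} and \eqref{eq:refl},
\begin{equation}\label{eq:inner}
Q(\rho\sigma)=q^*+\eps\,(\sigma a+o(1))\quad\text{locally uniformly in }\sigma\in\R .
\end{equation}

Let $\Pi$ be the projection onto the eigenspace of $-\mu$. Choose a cluster $S$ with $|\pi_S\Pi a_1|\ge c|a_1|$. Then $\pm\mu$ are eigenvalues of $B_{s_S}$. We claim that $\pi_Sa$ is not collinear. If $s_S$ is not collinear, this holds because $\eta$ is small. Otherwise we may take $s_S$ real. Then $\pi_S\Pi a_1=\ii\zeta$, where $\zeta\ne0$ is real and orthogonal to $s_S$. The real and imaginary parts of $\pi_Sa$ are $\sqrt{2\kappa_S}\,s_S+O(\eta)$ and $\zeta+O(\gamma|\zeta|)$. They are linearly independent, which proves the claim.

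\medskip\noindent\emph{Step 4: the deflection.}
Let $G_1^{\rm in}$ be the sum of the fields $G_1^{S'}$ over all clusters $S'$, and put
\[
K=-\int_\R DG_1^{\rm in}(\sigma a)\,d\sigma .
\]
Along the line $y=\sigma a_{ij}$, the Hessian of $\frac12\log(|y|^2+1)$ has the eigenvalue $(1-|y|^2)/(1+|y|^2)^2$ in the direction of the line and $1/(1+|y|^2)$ in the normal direction. Their integrals in $\sigma$ are $0$ and $\pi/|a_{ij}|$. So $K$ preserves $E_S$, and
\[
\langle Kb,b\rangle=-\pi\sum_{i<j\in S}m_im_j\frac{|b_{ij}^\perp|^2}{|a_{ij}|}\qquad(b\in E_S),
\]
where $b_{ij}^\perp$ is the component of $b_{ij}$ normal to $a_{ij}$. By Lemma \ref{lem:elem}(i), $K(E_S)$ is the orthogonal complement of $\pi_Sa$ in $E_S$. Let $\zeta_+\in E_S$ be a unit eigenvector of $B$ for $\mu$, orthogonal to $s_S$. Its projection $k$ onto $K(E_S)$ equals $\zeta_++O(\eta)$. Fix $b_0\in E_S$ with $Kb_0=k$. From now on constants may depend on $b_0$.

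For $0<\beta\le\beta_0$, with $\beta_0$ small and fixed, put $\xi=Q_{z,\beta b_0}-Q$. We claim that both solutions lie in the tube on $[-\delta,t_1]$ and that, uniformly in $\beta$,
\begin{equation}\label{eq:defl}
p(t_1)=\beta\Lambda^{-1/2}\big(k+O(\beta)+o(1)\big).
\end{equation}
Let $Y(\sigma)=\xi(\rho\sigma)/(\beta\eps)$ and $\hat\sigma=\max(|\sigma|,1)$. Then $Y(0)=b_0$ and $Y'(-\delta/\rho)=0$. Since $\Lambda/L([t])\le1+\log\hat\sigma$, \eqref{eq:lip} gives
\[
\Lambda|Y''|\le\psi|Y|,\qquad \psi(\sigma)=C(1+\log\hat\sigma)/\hat\sigma^2 .
\]
For $\sigma\le0$ we have $|Y|\le C\hat\sigma^{1/2}$ by \eqref{eq:Qb}, so $\Lambda|Y'|\le C$. For $0\le\sigma\le\Lambda^4$ we have $|Y|\le|b_0|+\sigma\sup|Y'|$, and $\Lambda^{-1}\int_0^{\Lambda^4}\sigma\psi\,d\sigma\to0$. So $\Lambda|Y'|\le C$ there as well. Thus $|Y-b_0|\le C|\sigma|/\Lambda$ for $\sigma\le\Lambda^4$. It follows that $|\xi|\le C\beta g$ on $[-\delta,t_1]$, which gives the statement on the tube.

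We can therefore write $\Lambda Y''=M(\sigma)Y$ with $|M|\le\psi$. By \eqref{eq:inner},
\[
M(\sigma)=-\int_0^1DG_1^{\rm in}(\sigma a+\vartheta\beta b_0)\,d\vartheta+o(1)
\]
locally uniformly in $\sigma$. The bounds above and dominated convergence give $\Lambda Y'(\Lambda^4)=Kb_0+O(\beta)+o(1)$. This is \eqref{eq:defl}.

\medskip\noindent\emph{Step 5: amplification.}
Now let $m(\beta)=\sup_{[t_1,\delta]}|\xi|/g$, and suppose $m(\beta)\le\eta/3$, so that both solutions stay in the tube. By Lemma \ref{lem:slow},
\begin{equation}\label{eq:slow2}
|\xi/t-p|\le C|p|/L+C\beta\Lambda^{-3/2}\qquad\text{on }[t_1,\delta].
\end{equation}
As long as $|p|\ge\beta\Lambda^{-1/2}/4$, we thus have $-dp/d\ell=(B+O(\eta))p$. By \eqref{eq:defl}, $p(t_1)$ lies in the $\gamma$-cone around the eigenspace of $\mu$, and $|p(t_1)|\ge\beta\Lambda^{-1/2}/2$. Lemma \ref{lem:cone} shows that $|p|L^{\mu'/2}$ increases with $t$ on all of $[t_1,\delta]$. Therefore
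\[
m(\beta)\le3|\xi(\delta)|/g(\delta),\qquad m(\beta)\ge c_\delta\,\beta\,\Lambda^{(\mu'-1)/2}.
\]
By continuity, for small $\rho$ there is $\beta\in(0,\beta_0)$ with $m(\beta)=\eta/3$. Then $Q$ and $Q_{z,\beta b_0}$ solve $P(\eps)$, their data tend to those of $\bar q$, and their distance at time $\delta$ is at least $\eta\delta L(\delta)^{1/2}/9$. So $\bar q$ is not strongly regularizable.

\medskip\noindent\emph{Step 6: the homothetic marginal case.}
Here there is a single cluster, and its shape is not collinear by Lemma \ref{lem:elem}(ii). We skip Step 3 and take $z=0$ and $a=a_0$. Step 4 applies with $\mu=1$ and $k=\zeta_+$. We fix $\beta=\beta_0$.

From $\dot r^2=2h-2\Phi(s_S)+2\kappa\log(1/r)$ we get $q^0=q^*+tL^{1/2}(a_0+O(\log L/L))$. By \eqref{eq:Q0} and \eqref{eq:refl}, $|Q-q^0|\le Cg/L$ on $[t_1,\delta]$. Put $Z=L^{1/2}p$. As long as $|Z|\le2\beta$, \eqref{eq:slow2} gives $|\xi|\le C\beta g/L$. So both solutions stay in the tube, and \eqref{eq:lin} yields
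\[
\frac{dZ}{d\ell}=(1-B)Z+O\Big(\beta\,\frac{\log L}L\Big).
\]
The operator $1-B$ is nonnegative and annihilates $\zeta_+$. As $\ell$ decreases, the linear part therefore does not increase $|Z-\beta\zeta_+|$. The integral of the error is $O(\beta\log L(\delta)/L(\delta))$. By \eqref{eq:defl}, $|Z-\beta\zeta_+|\le\beta/2$ up to $t=\delta$, provided $\beta$, $\delta$ and $\rho$ are small. Thus $|\xi(\delta)|\ge\beta\delta L(\delta)^{-1/2}/4$ for all small $\rho$, and again there is no limit. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Small clusters, polygons and the three-body flow}\label{sec:few}

Let $m_S$ be the total mass of $S$. The equations for a central configuration can be written as
\begin{equation}\label{eq:cc}
\sum_{j\ne i}m_j\big(|s_{ij}|^{-2}-\kappa/m_S\big)s_{ij}=0 .
\end{equation}

\begin{lemma}\label{lem:tri}
Every non-collinear shape of three bodies is tame. Every stable central configuration of at most four bodies is tame.
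\end{lemma}

\begin{proof}
By \eqref{eq:cc}, a non-collinear central configuration of three bodies is equilateral, with $|s_{ij}|^{-2}=\kappa/m_S$. By \eqref{eq:B},
\[
\langle B_s\xi,\xi\rangle=\frac1\kappa\sum_{i<j}m_im_j\,\mathrm{Re}\,(\xi_{ij}/s_{ij})^2\le\frac1{m_S}\sum_{i<j}m_im_j|\xi_{ij}|^2=|\xi|^2 .
\]
By Lemma \ref{lem:elem}(i), equality holds only for $\xi\in\R s$. So $s$ is stable.

Along the shape flow, the real and imaginary parts of $a$ solve the same linear equation $\xi'=(A(a)/\kappa-1)\xi$ in a real plane. Their determinant $D$ is proportional to the area of the triangle, and $D'=(\mathrm{tr}\,A(a)/\kappa-2)D$. By Lemma \ref{lem:elem}(ii), the coefficient is positive near the collinear central configurations. An orbit with $D\ne0$ therefore cannot converge to one of them, and so it converges to an equilateral triangle. This proves the first statement.

A stable central configuration of three or four bodies is not collinear. Suppose that it has four bodies and that $1,2,3$ lie on a line. The normal components of \eqref{eq:cc} give $|s_{14}|=|s_{24}|=|s_{34}|$. This is impossible for three distinct collinear points. So all its triples are non-collinear, hence tame.
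\end{proof}

Corollary \ref{cor:four} follows from this lemma and Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
We first recall the classical computation for the vortex polygon, see \cite{Ha}. Let $n\ge3$, $\omega=e^{2\pi\ii/n}$ and $\xi^k=(\omega^{kj})_j$, so that $s$ is a positive multiple of $\xi^1$. For $1\le k\le n-1$,
\[
\sum_{j=1}^{n-1}\frac{1-\omega^{kj}}{(1-\omega^j)^2}=\frac{n-1-(k-1)(n+1-k)}2 .
\]
Hence \eqref{eq:B} gives $B_s\xi^k=c_k\xi^{2-k}$, with $c_k=1-(k-1)(n+1-k)/(n-1)$. The eigenvalues of $B_s$ are thus $\pm c_k$, and
\[
\mu(s)=\frac{\lfloor n^2/4\rfloor}{n-1}-1 .
\]
The polygon is stable for $n\le6$, marginal for $n=7$ and unstable for $n\ge8$. Theorem \ref{thm:main}(b) settles the case $n\ge7$.

It remains to show that every shape of $n\le6$ equal masses $m$ lying on a circle is tame. The shape flow is the flow $a'=G(a)$, normalized and reparametrized. If $a_j=z+Re^{\ii\theta_j}$, then
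\[
G(a)_j=\frac m{2R}\,e^{\ii\theta_j}\Big(n-1+\ii\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2\Big).
\]
The radial component does not depend on $j$. So the bodies remain on a circle with the same centre $z$, and $R\to\infty$. The limit of the shape flow is therefore inscribed in a circle centred at the origin, and its angles form a critical point of $\sum\log|\sin((\theta_j-\theta_k)/2)|$. For a given cyclic order this function is strictly concave modulo rotations. Hence the limit is a regular $n$-gon, which is stable. Subsets of points on a circle lie on a circle, and the claim follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We keep the centre of mass at the origin. A rectilinear triple collision has a collinear limit shape. By Lemma \ref{lem:elem}(ii) and Theorem \ref{thm:main}(b), it is not strongly regularizable.

Conversely, suppose that a triple collision has a collinear limit shape $s$, which we take real. The real and imaginary parts of $\bar q$ solve the linear equation $\ddot\xi=-A(\bar q)\xi$ in a real plane. For any real linear combination $\xi$ of them, \eqref{eq:asym} and Lemma \ref{lem:slow} give
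\[
\frac{dp}{d\ell}=\big(A(s)/\kappa+o(1)\big)p,\qquad p=O(L^{1/2}).
\]
The eigenvalues of $A(s)/\kappa$ are $1$ and $\mu(s)>1$. For small $\delta$ choose $\beta\in\R$ such that $\xi=\mathrm{Im}\,\bar q-\beta\,\mathrm{Re}\,\bar q$ has $p(-\delta)\perp s$. If $p(-\delta)\ne0$, Lemma \ref{lem:cone} gives $|p|\ge cL^{\mu'/2}$ with $\mu'>1$, a contradiction. So $p(-\delta)=0$, and $\xi\equiv0$ by Lemma \ref{lem:slow}. Thus the motion is rectilinear. It follows that every non-rectilinear triple collision has an equilateral limit shape, and is strongly regularizable by Theorem \ref{thm:main}(a).

Now start from a non-rectilinear datum and continue each collision by transmission. By the uniqueness in Proposition \ref{prop:trans}, transmission is reversible and commutes with reflections of the plane. So the motion never becomes rectilinear, and all its collisions are strongly regularizable. Suppose that the process is defined only up to a finite time $T^*$.

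The total energy is conserved along the path. The quantities $(r^2)^\cdot$ and $h$ are continuous across the transmissions, both for the whole system and for a colliding pair. So \eqref{eq:LJ} holds in integrated form, and Step 1 of the proof of Proposition \ref{prop:asym} uses nothing else. For the whole system $(r^2)^{\cdot\cdot}\ge-2\kappa$, so $r$ has a limit in $[0,\infty]$ at $T^*$.

If this limit is $0$, that step shows that $r>0$ and that $x$ stays in a compact subset of $\Sigma$ near $T^*$. So there are no collisions just before $T^*$.

Suppose that the limit is positive. The smallest mutual distance tends to $0$. Otherwise, at times arbitrarily close to $T^*$, the energy would bound the velocities and the solution would continue for a fixed time without collisions. Since the largest distance is bounded below, one fixed pair has distance tending to $0$, while the third body stays away from it. The third body and the centre of mass of the pair have bounded accelerations, so they converge. The same step, applied to the pair, again excludes collisions just before $T^*$.

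In both cases the last arc ends in a collision at $T^*$ and can be transmitted, a contradiction. Hence every bounded time interval contains finitely many collisions. Negative times are treated by reversibility. Between collisions, uniform convergence of solutions implies convergence of their velocities. So Theorem \ref{thm:main}(a) can be applied to the collisions one after another, and this gives the locally uniform convergence. Continuity in $\bar\nu$ follows because the limit is taken jointly in $\eps$ and $\nu$.
\end{proof}

\end{document}
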